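\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Digraphs and hypergraphs not containing an oriented tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An {\em oriented tree} is a tree with a direction assigned to each edge. Burr conjectured in 1980 that
every digraph of chromatic number at least $2k-2$ contains every oriented tree on $k$ vertices.
The best bound known so far, due to Fan, Lu and Chen, is $O(k\log k)$.

Our main result is that chromatic number $k\cdot 2^{O(\log^* k)}$ suffices, where $\log^*$ is the iterated logarithm.
For each fixed $r$, the same bound holds for oriented linear trees in $r$-uniform hypergraphs.
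The bound is linear in $k$ whenever the radius of the tree is at most $k/\log\log\cdots\log k$, with any fixed number of logarithms.
We also prove a linear bound for all trees when the chromatic number is replaced by the fractional chromatic number.
\end{abstract}

\section{Results and history of oriented trees}

A basic question of extremal combinatorics is what forces a graph or an $r$-uniform hypergraph ({\em $r$-graph}) to contain
all trees of a given size. In terms of the number of edges, the answer was predicted by the Erd\H{o}s--S\'os Conjecture for graphs
and by Kalai's Conjecture for tight trees in $r$-graphs. Frankl and F\"uredi~\cite{FF} proved Kalai's Conjecture for star-shaped trees, and
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} proved it asymptotically for trees with a bounded trunk.
In 2026 both conjectures were settled by a counting argument found by GPT-6 Astra; see~\cite{RS} and~\cite{MV1}.
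That argument also handles antidirected trees in digraphs~\cite{RS,SSW} and all oriented trees in Eulerian digraphs~\cite{MV2}.

When both the tree and the host are oriented arbitrarily, large average degree no longer suffices: a complete bipartite graph with all edges
directed the same way has no directed path of length two. The appropriate parameter is then the chromatic number $\chi$ of the underlying graph,
and the counterpart of the Erd\H{o}s--S\'os Conjecture is still open.
Let $f(k)$ be the least integer such that every digraph $D$ with $\chi(D)\ge f(k)$ contains every oriented tree on $k$ vertices.

\begin{conj}[Burr 1980~\cite{Burr}]\label{burr}
For every $k\ge 2$, $f(k)=2k-2$.
\end{conj}

A regular tournament on $2k-3$ vertices has no out-star on $k$ vertices, so $f(k)\ge 2k-2$.
The restriction of Conjecture~\ref{burr} to tournaments is Sumner's Conjecture, proved for large $k$ by K\"uhn, Mycroft and Osthus~\cite{KMO}.
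In general, Burr showed that $f(k)=O(k^2)$, and Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} improved the constant by a factor of two.
Bessy, Gon\c{c}alves and Reinald~\cite{BGR} obtained $f(k)=O(k^{3/2})$. The best previous bound is the following.

\begin{thm}[Fan, Lu and Chen~\cite{FLC}]\label{FLC}
$f(k)=O(k\log k)$.
\end{thm}

We work with hypergraphs throughout. Let $r\ge 2$. An {\em oriented $r$-graph} $H$ consists of a finite vertex set $V(H)$ and a set of
edges, each an ordered $r$-tuple of distinct vertices. Thus oriented $2$-graphs are loopless digraphs, with opposite arcs allowed.
An {\em embedding} of $T$ into $H$ is an injection $V(T)\to V(H)$ that maps every edge, as an ordered tuple, to an edge. If there is one, then $H$ {\em contains} $T$.
A set of vertices is {\em independent} if it includes no edge, and $\chi(H)$ is the least number of independent sets covering $V(H)$.

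A {\em linear $r$-tree} is an $r$-graph built from one edge by repeatedly adding an edge with one old vertex and $r-1$ new vertices.
These are the only connected $r$-graphs that a large chromatic number can force, because there are $r$-graphs with arbitrarily large girth
and chromatic number~\cite{EH}. Without orientations the problem was solved by Loh~\cite{Loh}: chromatic number greater than $t$ forces every linear $r$-tree with $t$ edges.

All logarithms are to the base $2$. Put $\log^{(0)}k=k$ and $\log^{(j+1)}k=\max\{1,\log(\log^{(j)}k)\}$, and let $\log^*k$ be the least $j$ with $\log^{(j)}k=1$.
Our main theorem shows that Burr's Conjecture is true up to a factor that grows more slowly than $\log^{(j)}k$ for every fixed $j$.

\begin{thm}\label{main}
Let $r\ge 2$ and let $T$ be an oriented linear $r$-tree on $k$ vertices. If an oriented $r$-graph $H$ does not contain $T$, then
\[\chi(H)\le 2^{22}\, r k\cdot 30^{\log^* k}.\]
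In particular, $f(k)\le k\cdot 2^{O(\log^* k)}$.
\end{thm}

We have not optimized the constants, and we have not been able to remove the factor $30^{\log^*k}$.
Apart from this factor, the bound has the right order for every fixed $r$ and every $T$, since a complete $r$-graph on $k-1$ vertices has
chromatic number $(k-1)/(r-1)$.

The factor can be removed unless $T$ has a path of nearly linear length. The {\em radius} of $T$ is the least $\rho$ such that
some vertex is joined to every other vertex by a path with at most $\rho$ edges, ignoring the orientation.

\begin{thm}\label{radius}
Let $r\ge 2$ and let $T$ be an oriented linear $r$-tree with $k$ vertices and radius $\rho$. If an oriented $r$-graph $H$ does not contain $T$, then for every integer $j\ge 0$,
\[\chi(H)\le 2^{21}\cdot 30^{j}\, r\,\bigl(k+\rho\log^{(j)}k\bigr).\]
\end{thm}

Theorem~\ref{main} is the case $j=\log^*k$, because $\rho\le k$.
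By analogy with~\cite{FJKMV}, call a subtree of $T$ a {\em trunk} if it meets every edge of $T$.
A trunk with $c$ edges gives $\rho\le c+1$. So for fixed $r$ and $j$ the bound is linear in $k$ for all trees that have a trunk with at most $k/\log^{(j)}k$ edges.

The {\em fractional chromatic number} $\chi_f(H)$ is the least real $a$ for which some random independent set contains each vertex with probability at least $1/a$.
For this parameter we obtain a linear bound for all trees.

\begin{thm}\label{frac}
Let $r\ge 2$ and let $T$ be an oriented linear $r$-tree on $k$ vertices. If an oriented $r$-graph $H$ does not contain $T$, then $\chi_f(H)\le 8rk$.
In particular, an $n$-vertex digraph that misses some oriented tree on $k$ vertices has an independent set of size at least $n/(16k)$.
\end{thm}

Theorems~\ref{radius} and~\ref{frac} are proved in Sections~\ref{sec:main} and~\ref{sec:frac}.

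\section{Oriented trees and obstructions}\label{sec:obs}

The proofs in~\cite{AHLRT,BGR} remove a set of small chromatic number, find a smaller tree in the rest, and complete it using the removed set.
We proceed differently. We record the ways in which a greedy embedding of $T$ can fail, and we use these records to color $H$.
The advantage is that the records can be passed on to suitable subsets of $V(H)$ with exponentially smaller parameters, so the argument can be iterated.

Let $m,q$ be positive integers. An {\em $(m,q)$-system} on an oriented $r$-graph $H$ assigns to each vertex $v$ a nonempty family $\cO(v)$ of triples $(B,p,i)$,
where $B\subseteq V(H)$, $p$ is an integer with $|B|\le p\le m$, and $i\in[r]$, so that
\begin{equation}\label{system}
\parbox{5.7in}{\em if $(B,p,i)\in\cO(v)$ and $e$ is an edge whose $i$th vertex is $v$ and whose other vertices are outside $B$,
then there are $u\in e-v$ and $(B',p',i')\in\cO(u)$ with $B\subseteq B'$ and $p'-p\ge\max\{q,|B'\setminus B|\}$.}
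\end{equation}
The triples are called {\em obstructions}. One should think of $B$ as the set of vertices already used, of $p$ as the progress made so far,
and of $i$ as the position that $v$ must take in the next edge.

\begin{prop}\label{tree-system}
Let $T$ be an oriented linear $r$-tree with $k$ vertices and radius $\rho$, and let $q\ge 1$ be an integer.
Every oriented $r$-graph $H$ not containing $T$ has a $(k-1+(q-1)\rho,\,q)$-system.
\end{prop}

\begin{proof}
Root $T$ at a vertex $x_0$ such that every vertex $x$ has distance $h(x)\le\rho$ from $x_0$.
Let $T_x$ be the subtree formed by $x$ and its descendants; it may be a single vertex.
For each edge $g$ of $T_x$ containing $x$, the {\em branch} of $g$ is the union of $g$ and the trees $T_y$ with $y\in g-x$.

Call $(v,x,U)$ a {\em failure} if $v\in V(H)$, $x\in V(T)$, $U\subseteq V(H)-v$,
\[|U|+|V(T_x)|\le k,\]
and no embedding of $T_x$ into $H-U$ maps $x$ to $v$. Since $H$ does not contain $T$, the triple $(v,x_0,\emptyset)$ is a failure for every $v$.

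We associate an obstruction with each failure $(v,x,U)$. Let $g_1,\dots,g_d$ be the edges of $T_x$ containing $x$.
Let $a\ge 0$ be the largest integer such that the union of $\{x\}$ and the branches of $g_1,\dots,g_a$ has an embedding $\psi$ into $H-U$ with $\psi(x)=v$.
Then $a<d$. Fix such a $\psi$, let $W$ be its image, and let $i$ be the position of $x$ in $g_{a+1}$. Put
\[B=U\cup W,\qquad p=|B|+(q-1)h(x),\]
and add $(B,p,i)$ to $\cO(v)$. As $|W|<|V(T_x)|$, we have $|B|\le p\le k-1+(q-1)\rho$.

To verify~\eqref{system}, let $e$ be an edge whose $i$th vertex is $v$ and whose other vertices are outside $B$.
Extend $\psi$ by mapping $g_{a+1}$ onto $e$, position by position. Then extend it, inside $H-U$, over the trees $T_y$ with $y\in g_{a+1}-x$,
one whole tree at a time. By the maximality of $a$, we reach some $y$ for which this is impossible.
Let $W'$ be the image of the embedding at that moment, let $u=\psi(y)\in e-v$, and let $U'=(U\cup W')-u$.
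The domain of the embedding lies in $V(T_x)$ and meets $V(T_y)$ only in $y$. Hence
\[|U'|+|V(T_y)|\le |U|+|V(T_x)|\le k,\]
and $(u,y,U')$ is a failure. Its obstruction $(B',p',i')\in\cO(u)$ satisfies $B'\supseteq U\cup W'\supseteq B\cup\{u\}$.
Since $h(y)=h(x)+1$ and $u\notin B$, we get $p'-p=|B'\setminus B|+q-1\ge\max\{q,|B'\setminus B|\}$.
\end{proof}

From now on $r$ is fixed, and $F(m,q)$ denotes the largest chromatic number of an oriented $r$-graph with an $(m,q)$-system.
Clearly $F(m,q)$ is nondecreasing in $m$. The next proposition shows that it is finite. It corresponds to Burr's quadratic bound and will be the base of our recursion.

\begin{prop}\label{base}
$F(m,q)\le r(2m+1)(m/q+1)$.
\end{prop}

\begin{proof}
Let $H$ have an $(m,q)$-system. For each vertex $v$ choose $(B_v,p_v,i_v)\in\cO(v)$ with $p_v$ as large as possible.
Let $G$ be the graph obtained by joining each $v$ to all vertices of $B_v-v$.
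Any $n$ vertices span at most $mn$ edges of $G$, so $G$ is $2m$-degenerate and has a proper coloring $c$ with $2m+1$ colors.
Give $v$ the color $(i_v,c(v),\lfloor p_v/q\rfloor)$.

Suppose that an edge $e$ of $H$ is monochromatic. Let $i$ be the first coordinate of its color and let $v$ be the $i$th vertex of $e$.
Since $c$ is constant on $e$, the other vertices of $e$ are outside $B_v$.
By~\eqref{system}, some $u\in e$ has $p_u\ge p_v+q$. Then the colors of $u$ and $v$ differ in the third coordinate, a contradiction.
\end{proof}

\section{Notation and preliminaries}

We write $H[S]$ for the oriented $r$-graph induced by $S\subseteq V(H)$, and $N^+(v)$ for the set of out-neighbors of $v$ in a digraph.
For a real function $x$ on the vertices and a set $A$ of vertices, let $x(A)=\sum_{v\in A}x(v)$.

We use two standard results. Brouwer's theorem says that a continuous map of a nonempty compact convex subset of $\mathbb{R}^n$ to itself has a fixed point.
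The Lov\'asz Local Lemma (see~\cite{AS}) says that if each of finitely many events has probability at most $\pi$ and is mutually independent of all but at most $\Delta$ of the others,
and $\mathrm{e}\pi(\Delta+1)\le 1$, then with positive probability none of them occurs.

\begin{prop}\label{fixed}
Let $D$ be a digraph and let $b,c$ be real functions on $V(D)$ with $c\ge 0$. There is a function $x$ with $0\le x\le c$ such that for every vertex $v$,
\[x(v)<c(v)\ \Longrightarrow\ x(N^+(v))\ge b(v),\qquad\qquad x(v)>0\ \Longrightarrow\ x(N^+(v))\le b(v).\]
\end{prop}

\begin{proof}
Given $x$ with $0\le x\le c$, let $x'(v)$ be the point of $[0,c(v)]$ closest to $x(v)+b(v)-x(N^+(v))$.
The map $x\mapsto x'$ is continuous, so it has a fixed point $x$.
If the first implication failed at $v$ we would have $x'(v)>x(v)$, and if the second failed we would have $x'(v)<x(v)$.
\end{proof}

We want to round this function at random. Our digraphs have bounded out-degree, but their in-degrees are arbitrary, so the Local Lemma does not apply directly.
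The next proposition deals with this. Its weights are a variant of the Perron--Frobenius weights used for majority colorings in~\cite{GKP,KS}.

\begin{prop}\label{bands}
Let $d\ge 1$ and let $D$ be a digraph with all out-degrees at most $d$. Then $V(D)$ has a partition into sets $V_0,V_1,\dots$ such that, for every $j$,
all in-degrees in $D[V_j]$ are less than $4d^2$, and every arc starting in $V_j$ ends in some $V_{j'}$ with $j'\ge j-1$.
\end{prop}

\begin{proof}
Let $w_\ell(v)$ be the number of directed walks of length $\ell$ ending at $v$, and let $w(v)=\sum_{\ell\ge 0}(2d)^{-\ell}w_\ell(v)$.
The series converges since $w_\ell(v)\le |V(D)|d^\ell$, and
\begin{equation}\label{weight}
w(v)=1+\frac1{2d}\sum_{u:\,v\in N^+(u)}w(u).
\end{equation}
Let $V_j=\{v:(2d)^j\le w(v)<(2d)^{j+1}\}$. By~\eqref{weight}, the in-neighbors of $v$ have total weight less than $2d\,w(v)$.
So a vertex of $V_j$ has fewer than $(2d)^2$ in-neighbors in $V_j$. Also, an arc from $u\in V_j$ to $v$ gives $w(v)>w(u)/(2d)\ge(2d)^{j-1}$.
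\end{proof}

A set of vertices in a digraph is {\em absorbing} if every other vertex has an out-neighbor in it.
Absorbing sets are used for Burr's Conjecture in~\cite{AHLRT,BGR} and in the proof of Theorem~\ref{FLC}. See also~\cite{HLNT} for such sets
with chromatic number logarithmic in the number of vertices. We need a version with multiplicities.

\begin{lem}\label{absorb}
Let $d\ge 2$ and $s\ge 20\log d$ be integers, and let $D$ be a digraph with all out-degrees at most $d$. Then there are disjoint sets $S_0,S_1\subseteq V(D)$ such that
\begin{itemize}
\item[(i)] for $a\in\{0,1\}$, every vertex of $S_a$ has fewer than $4s$ out-neighbors in $S_a$;
\item[(ii)] every vertex outside $S_0\cup S_1$ has at least $s$ out-neighbors in $S_0\cup S_1$.
\end{itemize}
\end{lem}

\begin{proof}
Take the partition from Proposition~\ref{bands} and fix $a\in\{0,1\}$. We choose $S_a$ inside the union of the sets $V_j$ with $j\equiv a\pmod 2$,
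treating the nonempty ones in decreasing order of $j$. We will ensure that each vertex of this union has fewer than $4s$ out-neighbors in $S_a$ if it is chosen,
and at least $s$ if it is not. This proves the lemma.

Suppose that we have reached $V_j$. A vertex $v\in V_j$ has no out-neighbors in $V_{j-2},V_{j-4},\dots$, so later choices will not affect it.
Let $z(v)$ be the number of its out-neighbors already placed in $S_a$.
Apply Proposition~\ref{fixed} to $D[V_j]$ with $b(v)=2s-z(v)$ and $c(v)=1$, and place each $v\in V_j$ in $S_a$ independently with probability $x(v)$.
Let $Y_v$ be the resulting number of out-neighbors of $v$ in $S_a$. Let $A_v$ be the event that either $v\in S_a$ and $Y_v\ge 4s$, or $v\notin S_a$ and $Y_v<s$.

The variable $Y_v$ is a sum of independent indicators, $z(v)$ of which were fixed earlier, and it does not depend on the choice made for $v$.
Writing $\mu=\mathbb{E}Y_v$, we have $\mathbb{E}2^{Y_v}\le \mathrm{e}^{\mu}$ and $\mathbb{E}2^{-Y_v}\le \mathrm{e}^{-\mu/2}$.
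If $x(v)>0$, then $\mu\le 2s$, and Markov's inequality gives
\[\mathbb{P}(Y_v\ge 4s)\le 2^{-4s}\mathrm{e}^{2s}\le(2/\mathrm{e})^s.\]
If $x(v)<1$, then $\mu\ge 2s$, and similarly
\[\mathbb{P}(Y_v<s)\le 2^{s}\mathrm{e}^{-s}=(2/\mathrm{e})^s.\]
Since $(2/\mathrm{e})^{20}<2^{-8}$, it follows that $\mathbb{P}(A_v)\le(2/\mathrm{e})^s\le d^{-8}$.

The event $A_v$ is determined by the choices made for $v$ and its at most $d$ out-neighbors in $V_j$, and each choice is involved in at most $4d^2$ events.
So we may take $\Delta+1=4d^2(d+1)\le 6d^3$ in the Local Lemma. As $6\mathrm{e}\,d^{-5}<1$, some outcome avoids all the events $A_v$. We fix this outcome and continue.
\end{proof}

\section{Proof of Theorem~\ref{radius} on the chromatic number}\label{sec:main}

The key step splits an oriented $r$-graph with an $(m,q)$-system into $O(m/\log m)$ parts, each having an $(O(\log m),q)$-system.

\begin{lem}\label{split}
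Let $m\ge 2$, $q\ge1$ and $s\ge 20\log m$ be integers, and let $H$ have an $(m,q)$-system.
Then $V(H)$ can be partitioned into at most $2(2m/s+1)$ sets $S$ such that each $H[S]$ has a $(5s,q)$-system. Consequently,
\[F(m,q)\le 2\Bigl(\frac{2m}{s}+1\Bigr)F(5s,q).\]
\end{lem}

\begin{proof}
We remove the vertices in rounds $j=0,1,\dots$. Let $R_j$ be the set of vertices removed before round $j$, so $R_0=\emptyset$.
The families $\cO(v)$ do not change during the process. In round $j$, the {\em value} of an obstruction $(B,p,i)$ is
\[p+|B\cap R_j|,\]
and $\Phi_j(v)$ is the largest value of an obstruction in $\cO(v)$. Values are integers between $0$ and $2m$, and they do not decrease from one round to the next.
We maintain the condition
\begin{equation}\label{inv}
\Phi_j(v)\ge js\qquad\mbox{\em for all } v\notin R_j,
\end{equation}
which is trivial for $j=0$.

In round $j$, let
\[X=\{v\notin R_j:\Phi_j(v)<(j+1)s\}.\]
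For each $v\in X$ choose $(B_v,p_v,i_v)\in\cO(v)$ of value $\Phi_j(v)$.
Let $D$ be the digraph on $X$ with $N^+(v)=(B_v\cap X)-v$. Its out-degrees are at most $m$.
Let $S_0,S_1$ be given by Lemma~\ref{absorb} with $d=m$, and put $R_{j+1}=R_j\cup S_0\cup S_1$.

Consider a vertex $v\notin R_{j+1}$. If $v\notin X$, then already $\Phi_j(v)\ge(j+1)s$.
If $v\in X$, then $|B_v\cap(S_0\cup S_1)|\ge s$ by Lemma~\ref{absorb}(ii), so the value of its chosen obstruction goes up by at least $s$.
Thus~\eqref{inv} holds for $j+1$. Since no value exceeds $2m$, all vertices are removed in rounds $0,1,\dots,\lfloor 2m/s\rfloor$.
The nonempty sets $S_0,S_1$ from these rounds form our partition.

Let $S$ be one of the two sets removed in round $j$. We construct a $(5s,q)$-system on $H[S]$. All values below are those of round $j$.
For $v\in S$, call an obstruction $(B,p,i)\in\cO(v)$ of value $\varphi$ {\em good} if
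\begin{equation}\label{good}
|B\cap S|\le \varphi-js+4s.
\end{equation}
Let $\cO_S(v)$ consist of the triples
\[(B\cap S,\ \varphi-js+4s,\ i)\]
obtained from the good obstructions in $\cO(v)$. We check the three requirements.

First, $\cO_S(v)$ is nonempty. Indeed, the chosen obstruction $(B_v,p_v,i_v)$ has value at least $js$ by~\eqref{inv},
and $|B_v\cap S|\le 1+(4s-1)=4s$ by Lemma~\ref{absorb}(i). So it is good.

Second, the middle entry of each triple is at least $|B\cap S|$ by~\eqref{good}. It is less than $5s$, because $v\in X$ gives $\varphi\le\Phi_j(v)<(j+1)s$.

Third, we verify~\eqref{system}. Let $(B,p,i)\in\cO(v)$ be good, with value $\varphi$. Let $e$ be an edge of $H[S]$ whose $i$th vertex is $v$ and whose other vertices are outside $B\cap S$.
These vertices lie in $S$, so they are outside $B$. Hence there are $u\in e-v$ and $(B',p',i')\in\cO(u)$ as in~\eqref{system}.
Since $B\subseteq B'$, the value $\varphi'$ of this obstruction satisfies
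\begin{equation}\label{gain}
\varphi'-\varphi\ \ge\ p'-p\ \ge\ \max\{q,|B'\setminus B|\}\ \ge\ \max\{q,|(B'\cap S)\setminus(B\cap S)|\}.
\end{equation}
By~\eqref{good} and~\eqref{gain},
\[|B'\cap S|\le|B\cap S|+\varphi'-\varphi\le\varphi'-js+4s.\]
So $(B',p',i')$ is good, and by~\eqref{gain} the corresponding triple of $\cO_S(u)$ is the one required.

Finally, coloring the parts with pairwise disjoint sets of colors gives the bound on $F(m,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{radius}]
Let $q=\lceil k/\rho\rceil$, so that $(q-1)\rho<k$. Define
\[m_0=2^8k,\qquad s_j=\lceil 20\log m_j\rceil,\qquad m_{j+1}=5s_j.\]
By Proposition~\ref{tree-system}, $\chi(H)\le F(2k,q)\le F(m_0,q)$. We claim that for all $j$,
\begin{equation}\label{mj}
2^8\le m_j\le 2^{11}\log^{(j)}k.
\end{equation}
This is clear for $j=0$. If it holds for $j$, then $m_{j+1}\ge 800$ and
\[m_{j+1}\le 100\log m_j+5\le 1105+100\log^{(j+1)}k\le 2^{11}\log^{(j+1)}k,\]
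which proves~\eqref{mj}.

Since $m_j\ge 2^8$, we have $s_j\le m_j$. So Lemma~\ref{split} gives $F(m_j,q)\le(6m_j/s_j)F(m_{j+1},q)$, that is,
\[\frac{F(m_j,q)}{m_j}\le 30\,\frac{F(m_{j+1},q)}{m_{j+1}}.\]
Apply this inequality $j$ times, and then use Proposition~\ref{base}, \eqref{mj} and $q\ge k/\rho$. We obtain
\[\chi(H)\le m_0\cdot 30^j\cdot 3r\Bigl(\frac{m_j}{q}+1\Bigr)
\le 3\cdot 2^8\cdot 30^j\,r\bigl(2^{11}\rho\log^{(j)}k+k\bigr)
\le 2^{21}\cdot 30^j\,r\bigl(k+\rho\log^{(j)}k\bigr).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{frac} on the fractional chromatic number}\label{sec:frac}

By Proposition~\ref{tree-system} with $q=1$, it is enough to prove the following statement and to take $m=k-1$.

\medskip\noindent
{\bf Theorem~\ref{frac}$'$.} {\em If an oriented $r$-graph $H$ has an $(m,1)$-system, then $\chi_f(H)\le 4r(2m+1)$.}

\begin{proof}
We run the process of Lemma~\ref{split} with $s=1$, removing fractions of vertices instead of rounding.
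We construct functions $0=y_0\le y_1\le\dots\le y_{2m+1}\le 1$ on $V(H)$.
Let $\Phi_j(v)$ be the maximum of $p+y_j(B)$ over $(B,p,i)\in\cO(v)$. We maintain the condition
\begin{equation}\label{inv2}
\Phi_j(v)\ge j\qquad\mbox{\em whenever } y_j(v)<1.
\end{equation}

Given $y_j$, let $X_j=\{v:y_j(v)<1,\ \Phi_j(v)<j+1\}$. For each $v\in X_j$ choose an obstruction $(B_{j,v},p_{j,v},i_{j,v})\in\cO(v)$ attaining $\Phi_j(v)$.
Let $D_j$ be the digraph on $X_j$ in which the out-neighborhood of $v$ is $(B_{j,v}\cap X_j)-v$.
Apply Proposition~\ref{fixed} to $D_j$ with $b=1$ and $c=1-y_j$. Call the resulting function $x_j$, extend it by zero outside $X_j$, and put $y_{j+1}=y_j+x_j$.
If $y_{j+1}(v)<1$, then either $v\notin X_j$ and $\Phi_j(v)\ge j+1$, or $v\in X_j$ and $x_j(B_{j,v})\ge 1$.
So~\eqref{inv2} holds for $j+1$. Since $\Phi_{2m+1}(v)\le 2m$, condition~\eqref{inv2} forces
\begin{equation}\label{total}
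\sum_{j=0}^{2m}x_j(v)=y_{2m+1}(v)=1\qquad\mbox{\em for every } v\in V(H).
\end{equation}

Now choose $j\in\{0,\dots,2m\}$ and $i\in[r]$ uniformly and independently at random.
Mark each $v\in X_j$ with $i_{j,v}=i$ independently with probability $x_j(v)/2$. Let $I$ be the set of marked vertices that have no marked out-neighbor in $D_j$.

Suppose that $I$ includes an edge $e$, and let $v$ be the $i$th vertex of $e$. The other vertices of $e$ are marked, so they are outside $B_{j,v}$.
By~\eqref{system} and~\eqref{inv2}, some $u\in e$ has $\Phi_j(u)\ge\Phi_j(v)+1\ge j+1$, contradicting $u\in X_j$. Thus $I$ is independent.

If $x_j(v)>0$, then the out-neighbors of $v$ in $D_j$ have total $x_j$-weight at most $1$. So, given $j$ and $i$, with probability at least $1/2$ none of them is marked,
and this is independent of the marking of $v$. By~\eqref{total},
\[\mathbb{P}(v\in I)\ge\frac1{r(2m+1)}\sum_{j=0}^{2m}\frac{x_j(v)}{4}=\frac1{4r(2m+1)}.\qedhere\]
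\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item It remains open whether $f(k)=O(k)$. By Proposition~\ref{tree-system}, this would follow from $F(m,1)=O(m)$ for $r=2$, and
Theorem~\ref{frac}$'$ is the fractional form of that statement. Our proof loses a constant factor in each of the $\log^*k$ applications of Lemma~\ref{split}.
The number of applications cannot be reduced by taking $s=o(\log d)$ in Lemma~\ref{absorb}. In a tournament, condition (i) forces $|S_0\cup S_1|<16s$,
while in a random tournament on $d$ vertices, with high probability every absorbing set has size $\Omega(\log d)$.

\item Theorem~\ref{frac} implies that every coloring of the arcs of a tournament on more than $(16k)^\ell$ vertices with $\ell$ colors contains a monochromatic copy of
any given oriented tree on $k$ vertices. Otherwise, passing to a largest independent set in each color in turn would leave at least two vertices with no arc between them.
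This gives a short proof, with $c_\ell=16^\ell$, of the bound $c_\ell k^\ell$ of Buci\'c, Letzter and Sudakov~\cite{BLS}.

\item For an oriented linear $r$-tree with $t$ edges, Theorem~\ref{main} gives the bound $r^2t\cdot 2^{O(\log^*(rt))}$, whereas Loh's bound~\cite{Loh} for unoriented trees does not depend on $r$.
We do not know the correct dependence on $r$ in the oriented case.
\end{itemize}

{\small
\begin{thebibliography}{99}

\bibitem{AHLRT} L. Addario-Berry, F. Havet, C. Linhares Sales, B. Reed and S. Thomass\'e, Oriented trees in digraphs, {\em Discrete Math.} 313 (2013), 967--974.

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BGR} S. Bessy, D. Gon\c{c}alves and A. Reinald, Oriented trees in $O(k\sqrt{k})$-chromatic digraphs, a subquadratic bound for Burr's conjecture, arXiv:2402.19351.

\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, Directed Ramsey number for trees, {\em J. Combin. Theory Ser. B} 137 (2019), 145--177.

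\bibitem{Burr} S. A. Burr, Subtrees of directed graphs and hypergraphs, {\em Congr. Numer.} 28 (1980), 227--239.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, {\em Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{FLC} L. Fan, J. Lu and Y. Chen, A near-linear upper bound for Burr's conjecture, arXiv:2609.18175.

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, {\em J. Combin. Theory Ser. A} 45 (1987), 226--262.

\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi and J. Verstra\"ete, Hypergraphs not containing a tight tree with a bounded trunk, {\em SIAM J. Discrete Math.} 33 (2019), 862--873.

\bibitem{GKP} A. Gir\~ao, T. Kittipassorn and K. Popielarz, Generalized majority colourings of digraphs, {\em Combin. Probab. Comput.} 26 (2017), 850--855.

\bibitem{HLNT} A. Harutyunyan, T.-N. Le, A. Newman and S. Thomass\'e, Domination and fractional domination in digraphs, arXiv:1708.00423.

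\bibitem{KS} F. Knox and R. \v{S}\'amal, Linear bound for majority colourings of digraphs, {\em Electron. J. Combin.} 25 (2018).

\bibitem{KMO} D. K\"uhn, R. Mycroft and D. Osthus, A proof of Sumner's universal tournament conjecture for large tournaments, {\em Proc. London Math. Soc.} 102 (2011), 731--766.

\bibitem{Loh} P.-S. Loh, A note on embedding hypertrees, {\em Electron. J. Combin.} 16 (2009).

\bibitem{MV1} D. Mubayi and J. Verstra\"ete, Kalai's conjecture for tight trees, arXiv:2609.08012.

\bibitem{MV2} D. Mubayi and J. Verstra\"ete, Erd\H{o}s--S\'os for digraphs, arXiv:2609.10987.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os Conjecture, arXiv:2609.15893.

\bibitem{SSW} G. Santos, M. Stein and E. Williams, Are trees really just butterflies in disguise?, arXiv:2609.09142.

\end{thebibliography}
}

\end{document}
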